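\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quasiconformal harmonic hypersurfaces]{Branch points and
bi-Lipschitz continuity of quasiconformal harmonic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $m>n\ge2$ for which Lewy's theorem holds for harmonic
mappings of bounded distortion from domains in $\R^n$ into $\R^m$. Every
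nonconstant mapping of this kind is an immersion if and only if
$(n,m)=(3,4)$. Thus hypersurfaces of this class can branch in every
dimension except three. We also study solutions of the Poisson
differential inequality which have bounded distortion and span a $C^2$
contour. They are Lipschitz continuous in every codimension. For
embedded hypersurfaces with $|\Delta u|\le a|\nabla u|^2+b|\nabla u|$ we
exclude boundary branch points in every dimension $n\ge3$. It follows
that every quasiconformal solution of this inequality which embeds the
closed three-dimensional ball in $\R^4$, with a $C^2$ boundary surface,
is bi-Lipschitz. In $\R^6$ this fails for harmonic mappings.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Throughout, $B^n$ and $S^{n-1}$ are the unit ball and the unit sphere of
$\R^n$. We put $\R^n_+=\{x_n>0\}$ and $B_R^+=\{x\in\R^n_+:|x|<R\}$. For an
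$m\times n$ matrix $A$, with $m\ge n$, let
$$|A|=\max_{|\xi|=1}|A\xi|,\qquad l(A)=\min_{|\xi|=1}|A\xi|.$$
The derivative of a mapping $u$ is written $\nabla u$. The Laplacian acts
on each coordinate, and $u$ is harmonic if $\Delta u=0$.

\begin{definition}
A $C^1$ mapping $u$ of a domain $D\subset\R^n$ into $\R^m$ has
\emph{bounded distortion} if for some constant $H$
\begin{equation}\label{bd}
|\nabla u(x)|\le H\,l(\nabla u(x)),\qquad x\in D.
\end{equation}
It is \emph{quasiconformal} if it is also injective. A \emph{branch point}
of $u$ is a point where $\nabla u=0$.
\end{definition}

The last term is borrowed from the theory of minimal surfaces, and it
does not imply a loss of local injectivity. By \eqref{bd}, $u$ is an
immersion away from its branch points. We consider $C^2$ solutions of the
\emph{Poisson differential inequality}
\begin{equation}\label{P}
|\Delta u|\le a|\nabla u|^2+b
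\end{equation}
and of its more restrictive form
\begin{equation}\label{P0}
|\Delta u|\le a|\nabla u|^2+b|\nabla u|.
\end{equation}
Harmonic mappings into Riemannian manifolds satisfy \eqref{P0} in local
coordinates. The mapping $|x|^2x$ shows that \eqref{P} alone gives no
lower bound for $\nabla u$.

Our point of departure is the following theorem, which rests on an
extension to space of the gradient estimates of Bernstein and Heinz
\cite{He}.

\begin{proposition}[Kalaj \cite{Ka}]\label{kalaj}
A quasiconformal $C^2$ mapping of $B^n$ onto a bounded domain in $\R^n$
with $C^2$ boundary is Lipschitz continuous if it satisfies \eqref{P}.
\end{proposition}

The paper \cite{Ka} ends by asking whether such a mapping must be
bi-Lipschitz when it is harmonic. For self-mappings of the disc this is a
theorem of Pavlovi\'c \cite{Pa}. The question has an interior part and a
boundary part. In the plane the interior part is Lewy's theorem \cite{Le}
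that a harmonic homeomorphism has nonzero Jacobian. Wood \cite{Wo} showed
that this fails in space if no bound on the distortion is imposed.

Positive results were obtained by Astala and Manojlovi\'c \cite{AM} for
gradient mappings in $\R^3$, and by Bo\v zin and Mateljevi\'c \cite{BM}
for small distortion. Recently Kalaj and Zhu \cite{KZ} proved that
nonconstant harmonic quasiregular mappings in $\R^3$ have nonzero
Jacobian. Kalaj \cite{Ka2} proved that a harmonic quasiconformal mapping
of $B^n$ onto a Dini smooth domain is bi-Lipschitz if it is a local
diffeomorphism. These two results together answer the question for
$m=n=3$. For Lipschitz continuity between $C^{1,\alpha}$ domains see
\cite{GK}, and for two-dimensional quasiconformal harmonic surfaces see
\cite{Ka3}.

In this paper the target may have larger dimension than the source. The
mappings are then higher dimensional relatives of parametric minimal
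surfaces, whose branch points are a classical subject. Our first theorem
settles the interior problem for mappings of bounded distortion in every
positive codimension.

\begin{thmA}
Let $2\le n<m$.
\begin{enumerate}
\item[(a)] If $(n,m)=(3,4)$, then every nonconstant $C^2$ solution
$u:D\to\R^m$ of \eqref{P0} with bounded distortion is an immersion.
\item[(b)] For every other pair $(n,m)$ there is a homogeneous harmonic
polynomial mapping $\R^n\to\R^m$, of degree at most five, which has
bounded distortion and an isolated branch point at the origin.
\end{enumerate}
\end{thmA}

The second theorem concerns the boundary. It does not assume injectivity.

\begin{thmB}
Let $3\le n\le m$, and let $\Gamma\subset\R^m$ be an embedded $C^2$
submanifold of dimension $n-1$. Let
$u\in C(\overline{B^n},\R^m)\cap C^2(B^n,\R^m)$ have bounded distortion,
and suppose that $u(S^{n-1})\subset\Gamma$.
\begin{enumerate}
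\item[(a)] If $u$ satisfies \eqref{P}, then $u$ is Lipschitz continuous.
\item[(b)] If $u$ satisfies \eqref{P0}, $m\le n+1$ and
$u(B^n)\cap\Gamma=\emptyset$, then each point of $S^{n-1}$ has a
neighborhood in $\overline{B^n}$ on which $u$ is bi-Lipschitz.
\end{enumerate}
\end{thmB}

Together they give the following theorem.

\begin{thmC}
Let $u:\overline{B^3}\to\R^4$ be continuous and injective, and let
$u(S^2)$ be a $C^2$ surface. If $u$ is a quasiconformal $C^2$ solution of
\eqref{P0} in $B^3$, then $u$ is bi-Lipschitz.
\end{thmC}

\begin{remark}
No smallness of $H$, $a$ or $b$ is required. Theorem~A(a) contains the
theorem of Kalaj and Zhu quoted above, with a different proof, and
Theorem~B(a) contains Proposition~\ref{kalaj}. We do not decide the
question of \cite{Ka} for $m=n\ge4$. In that case we show that the
bi-Lipschitz estimate can fail only at finitely many interior points
(Corollary~\ref{alldim}). The examples in Theorem~A(b) are not claimed to
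be injective.
\end{remark}

There are four further sections. Section~2 contains a rigidity lemma for
homogeneous harmonic mappings $\R^3\to\R^4$ and some local tools.
Section~3 proves Theorem~A. Its main part is the construction of branched
hypersurfaces for all $n\ge5$, in which a branch locus of codimension two
is reduced to one point by inserting small Enneper surfaces. In Section~4
we prove Theorem~B by studying the components of $u$ normal to $\Gamma$.
Section~5 gives Theorem~C and a counterexample in $\R^6$.

\section{Some lemmas}

\begin{lemma}[The main lemma]\label{main}
Let $h:\R^3\to\R^4$ be a harmonic polynomial mapping, homogeneous of
degree $k\ge1$. If $\nabla h$ has rank three on $\R^3\setminus\{0\}$,
then $k=1$.
\end{lemma}

\begin{remark}
The first half of the proof is the argument of Hopf and Almgren \cite{Al}
for minimal spheres. Its conclusion also follows from the theorem of
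G\'alvez, Mira and Tassi \cite{GMT} on analytic saddle spheres in $S^3$.
Compare also the theorem of Han, Nadirashvili and Yuan \cite{HNY} on
homogeneous solutions of order one in $\R^3$.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{main}]
Let $f=h|_{S^2}$ and let $\zeta$ be a local complex coordinate on $S^2$.
The coordinates of $f$ are spherical harmonics of the same degree. Hence
$f_{\zeta\bar\zeta}=-\lambda f$ with a smooth real function $\lambda$.
The vectors $f,f_\zeta,f_{\bar\zeta}$ are linearly independent. Let
$\nu:S^2\to\R^4$ be a smooth unit field orthogonal to them, for instance
the normalized vector product of the columns of $\nabla h$. Write
$$f_{\zeta\zeta}=\alpha f+\beta f_\zeta+\gamma f_{\bar\zeta}+q\nu .$$
Differentiation in $\bar\zeta$ and scalar multiplication by $\nu$ give
$$q_{\bar\zeta}+\gamma\bar q=0 .$$
By the similarity principle \cite[Chapter III]{Ve}, $q$ is locally the
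product of a holomorphic function and a continuous function without
zeros. Moreover $q\,d\zeta^2$ is a globally defined quadratic
differential. If it were not identically zero, its zeros would be
isolated and of positive order. On $S^2$ these orders must add up to $-4$,
which is impossible. So $q\equiv0$. Then the derivatives of $\nu$ are
orthogonal to $f,f_\zeta,f_{\bar\zeta}$ and $\nu$, and $\nu$ is constant.

We have shown that every mapping satisfying the hypotheses has linearly
dependent coordinates. After a rotation, $h=(h_1,h_2,h_3,0)$, where
$h_1,h_2,h_3$ are linearly independent. Let $g$ be any real harmonic
polynomial on $\R^3$, homogeneous of degree $k$. The mapping
$(h_1,h_2,h_3,g)$ again satisfies the hypotheses, so $g$ is a combination
of $h_1,h_2,h_3$. The space of all such $g$ has dimension $2k+1$.
Therefore $2k+1=3$.
\end{proof}

The next lemma is an expansion of Hartman--Wintner type \cite{HW}. We use
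Aronszajn's unique continuation theorem \cite{Ar} in its form for
systems: if $v\in W^{2,2}_{\rm loc}(D,\R^m)$ satisfies
$|\Delta v|\le C(|v|+|\nabla v|)$ locally in a domain $D$ and vanishes to
infinite order at a point, then $v\equiv0$.

\begin{lemma}\label{expansion}
Let $D\subset\R^n$, $n\ge3$, be a domain containing $0$. Let $v$ be a
nonconstant mapping in $W^{2,p}_{\rm loc}(D,\R^m)$ for all $p<\infty$,
with $|\Delta v|\le C|\nabla v|$ locally in $D$. Then there is a nonzero
harmonic polynomial mapping $h$, homogeneous of some degree $k\ge1$, with
\begin{equation}\label{exp}
\nabla v(x)=\nabla h(x)+O(|x|^{k-1/2}),\qquad x\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We first prove the following for every integer $k\ge1$.

\smallskip
$(*)$ \emph{If $\Delta v=O(|x|^{k-3/2})$, then
$\nabla v=\nabla p+O(|x|^{k-1/2})$ for a harmonic polynomial mapping $p$
of degree at most $k$.}
\smallskip

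Let $E$ be the fundamental solution of $\Delta$. Let $E_k(x,\xi)$ be
$E(x-\xi)$ minus its Taylor polynomial of degree $k$ in $x$ at $x=0$.
That polynomial is harmonic in $x$, and
$$|\nabla_xE_k(x,\xi)|\le C\begin{cases}
|x|^k|\xi|^{1-n-k},&|\xi|\ge2|x|,\\
|x-\xi|^{1-n}+|x|^{k-1}|\xi|^{2-n-k},&|\xi|<2|x|.\end{cases}$$
Put $w(x)=\int E_k(x,\xi)\Delta v(\xi)\,d\xi$, integrating over a small
ball about $0$. These bounds give $\nabla w=O(|x|^{k-1/2})$. The mapping
$v-w$ is harmonic near $0$, and its Taylor polynomial of degree $k$
serves as $p$. This proves $(*)$.

The mapping $v$ is $C^1$. By Aronszajn's theorem, applied to $v-v(0)$,
there is a largest integer $k\ge1$ with $\nabla v=O(|x|^{k-1})$. Then
$(*)$ applies, and $h=p-p(0)$ is homogeneous of degree $k$. If $h$ were
zero, we would have $|\nabla v|+|\Delta v|=O(|x|^{k-1/2})$. Using $(*)$
with $k+1$ we would get $\nabla v=O(|x|^k)$, against the choice of $k$.
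\end{proof}

For harmonic mappings with $m=n$, the following reduction to homogeneous
polynomials is used in \cite{BM} and \cite{KZ}.

\begin{lemma}\label{isolated}
If $v$ in Lemma~\ref{expansion} has bounded distortion, then $\nabla h$
has rank $n$ on $\R^n\setminus\{0\}$. In particular, the branch points of
$v$ are isolated.
\end{lemma}

\begin{proof}
Since $r^{1-k}\nabla v(rx)\to\nabla h(x)$ as $r\to0$, the mapping $h$
satisfies \eqref{bd}. It is enough to exclude $\nabla h(x_1)=0$ with
$x_1\ne0$. At such a point $h(x_1)=0$ by Euler's identity. Let $g$ be the
first nonzero homogeneous term of $x\mapsto h(x_1+x)$, and let $j\ge2$ be
its degree. By the same limit argument $g$ satisfies \eqref{bd}. Compare
the terms of degree $j-1$ in
$$\nabla h(x_1+x)\,(x_1+x)=k\,h(x_1+x).$$
This gives $\nabla g(x)x_1=0$ for all $x$. So $l(\nabla g)\equiv0$, and
\eqref{bd} yields $g\equiv0$, a contradiction.

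Hence $|\nabla h(x)|\ge c|x|^{k-1}$. By \eqref{exp}, $\nabla v\neq0$ in a
punctured neighborhood of $0$. The same holds at every point of $D$.
\end{proof}

We also record the classical method of lifting segments.

\begin{lemma}\label{lift}
Let $\Omega\subset\R^n$ be open, let $f:\Omega\to\R^n$ be a $C^2$ local
diffeomorphism, and let $W$ be an open convex set containing $f(x_0)$.
Suppose that for each $w\in W$ every partial lift of the segment
$[f(x_0),w]$ starting at $x_0$ stays in a compact subset of $\Omega$. Then
there is a $C^1$ mapping $g:W\to\Omega$ such that $f\circ g=\mathrm{id}$,
and $g\circ f=\mathrm{id}$ on the component of $f^{-1}(W)$ containing
$x_0$.
\end{lemma}

\begin{proof}
The lift solves $\gamma'=(\nabla f(\gamma))^{-1}(w-f(x_0))$,
$\gamma(0)=x_0$. By the hypothesis it exists on $[0,1]$. The point
$g(w)=\gamma(1)$ is a $C^1$ function of $w$, and $f(g(w))=w$. The set
where $g(f(x))=x$ contains $x_0$ and is closed in $f^{-1}(W)$. It is also
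open, because $f$ is locally injective.
\end{proof}

\section{Interior branch points -- The proof of Theorem A}

We shall construct a homogeneous immersion which is harmonic in only two
of its variables. The first lemma shows that this is sufficient. Below,
$\Delta_z$ and $\Delta_y$ are the Laplacians in $z\in\C$ and $y\in\R^d$,
and all derivatives are understood in the real sense.

\begin{lemma}\label{complete}
Let $Q:\C\times\R^d\to\R^m$ be a homogeneous polynomial mapping which is
an immersion away from $0$ and satisfies $\Delta_zQ=0$. Then there is a
homogeneous harmonic polynomial mapping $\R^{d+2}\to\R^m$ of the same
degree which is an immersion away from $0$.
\end{lemma}

\begin{proof}
Define a right inverse $\mathcal I$ of $\Delta_z$ on polynomials by
$$\mathcal I\bigl(z^p\bar z^qg(y)\bigr)
=\frac{z^{p+1}\bar z^{q+1}g(y)}{4(p+1)(q+1)}.$$
The operator $\mathcal I\Delta_y$ takes real polynomials to real
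polynomials. It preserves the total degree and lowers the degree in $y$.
So the sum $Q_\tau=\sum_{j\ge0}(-\tau^2\mathcal I\Delta_y)^jQ$ is finite,
and $(\Delta_z+\tau^2\Delta_y)Q_\tau=0$. As $\tau\to0$ we have
$Q_\tau\to Q$. Hence for small $\tau>0$ the derivative of $Q_\tau$ is
injective on the unit sphere, and so everywhere except at $0$. The mapping
$Q_\tau(z,\tau y)$ has the required properties.
\end{proof}

The next lemma modifies the mapping $y\mapsto z^4y$ so that it stays
nondegenerate at $z=0$.

\begin{lemma}\label{frame}
For every $s\ge2$ there is a mapping $F:\C\times\C^s\to\C^s$, whose
coordinates are homogeneous polynomials of degree five in
$z,\bar z,y,\bar y$, such that
\begin{enumerate}
\item[(i)] $\Delta_zF=0$;
\item[(ii)] $\nabla_yF(z,y)$ is invertible whenever $(z,y)\ne0$;
\item[(iii)] $F_1=z^4y_1-|y|^4\bar y_j$, where $j=2$ or $j=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
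Split $\C^s$ into blocks $\C^2$ and $\C^3$. For $\alpha\in\C$ and
$\sigma\ge0$ let $M=M(\alpha,\sigma)$ be the real linear operator on
$\C^s$ which acts on each block $\C^2$ by
\begin{equation}\label{two}
(y_1,y_2)\mapsto
(\alpha^2y_1-\sigma^2\bar y_2,\ \alpha^2y_2+\sigma^2\bar y_1),
\end{equation}
and on each block $\C^3$ by
\begin{equation}\label{three}
\begin{pmatrix}y_1\\y_2\\y_3\end{pmatrix}\mapsto
\begin{pmatrix}
\alpha^2y_1-\sigma^2\bar y_3\\
\alpha^2y_2+\sigma(\alpha y_1+\bar\alpha\bar y_3)
+\frac1{10}\sigma^2\bar y_2\\
\alpha^2y_3-\sigma\bar\alpha\bar y_2+\frac1{10}\sigma^2y_1
\end{pmatrix}.
\end{equation}
Put $M_\sigma=\partial M/\partial\sigma$. We claim that for $\sigma>0$ the
operator $M$ is invertible and
\begin{equation}\label{pos}
|\eta|^2+2\sigma\langle\eta,M^{-1}M_\sigma\eta\rangle>0,\qquad\eta\ne0,
\end{equation}
where the scalar product is the real one. It suffices to check this on
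each block. By homogeneity in $(\alpha,\sigma)$ we may do so at
$\sigma=1$.

The operator \eqref{two} is multiplication by the quaternion
$q=\alpha^2+\sigma^2\mathbf j$, where
$\mathbf j(y_1,y_2)=(-\bar y_2,\bar y_1)$. So it is invertible, and
$$\langle\eta,M^{-1}M_\sigma\eta\rangle
=\re(2\sigma q^{-1}\mathbf j)\,|\eta|^2
=2\sigma^3|q|^{-2}|\eta|^2\ge0 .$$

In \eqref{three} write $\alpha=re^{i\varphi}$ and $t=r^2$. Write the
argument as $(v_1,e^{-i\varphi}v_2,e^{-2i\varphi}\bar v_3)$ and the image
as $(e^{2i\varphi}w_1,e^{i\varphi}w_2,\bar w_3)$. These changes of
coordinates are orthogonal and independent of $\sigma$. The operator then
acts on the real parts and on the imaginary parts separately, by the
matrix
$$L=\begin{pmatrix}
t&0&-\sigma^2\\ \sigma r&t+c\sigma^2&\sigma r\\ c\sigma^2&-\sigma r&t
\end{pmatrix}$$
with $c=\frac1{10}$ and $c=-\frac1{10}$, respectively. At $\sigma=1$,
$$\det L=t^3+(1+c)t^2+(1+c)t+c^2>0,$$
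and the matrix $R=(\det L)L^{-1}L_\sigma$ equals
$$\begin{pmatrix}
t+2c(t+c)&r(c-t)&-t(2t+2c+1)\\
r(t^2-2ct-c)&t^2+t+2c(t^2+c)&r(t^2+2t-c)\\
t^2+2ct(t+c)&rt(c-t)&t^2+2(t+ct+c^2)
\end{pmatrix}.$$
We must show that $Z=(\det L)I+R+R^T$ is positive definite. Its entries
are
\begin{align*}
Z_{11}&=t^3+(1+c)t^2+(3+5c)t+5c^2,& Z_{12}&=rt(t-1-2c),\\
Z_{22}&=t^3+(3+5c)t^2+(3+c)t+5c^2,& Z_{23}&=r\bigl((2+c)t-c\bigr),\\
Z_{33}&=t^3+(3+c)t^2+(5+5c)t+5c^2,
\end{align*}
and $Z_{13}=-(1-2c)t^2-(1+2c-2c^2)t$. The inequalities $2r\le1+t$,
$2r|t-1|\le t+(t-1)^2$ and $2r|c|\le t+c^2$ give
\begin{gather*}
|Z_{12}|\le0.5t^3-0.4t^2+0.6t,\qquad |Z_{13}|\le1.2t^2+1.2t,\\
|Z_{23}|\le1.05t^2+1.55t+0.5c^2 .
\end{gather*}
On the other hand,
\begin{gather*}
Z_{11}\ge t^3+0.9t^2+2.5t+5c^2,\qquad Z_{22}\ge t^3+2.5t^2+2.9t+5c^2,\\
Z_{33}\ge t^3+2.9t^2+4.5t+5c^2 .
\end{gather*}
Comparing coefficients, we see that $Z$ is strictly diagonally dominant
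for all $t\ge0$. This proves the claim.

Now define $F(z,y)=M(z^2,|y|^2)\,y$. It is homogeneous of degree five and
satisfies (iii). It depends on $z$ only through the monomials $z^4$,
$z^2$ and $\bar z^2$, and it is affine in them, so (i) holds. At $y=0$ the
derivative $\nabla_yF$ is multiplication by $z^4$. For $y\ne0$ we have
$\nabla_yF\,\eta=M\eta+2\langle y,\eta\rangle M_\sigma y$, and therefore
$$\det\nabla_yF=\det M\cdot
\bigl(1+2\langle y,M^{-1}M_\sigma y\rangle\bigr).$$
This is not zero, by \eqref{pos} with $\eta=y$ and $\sigma=|y|^2$.
\end{proof}

The mapping $(z^5,F)$ is singular exactly on $\{z=0\}$. One more dimension
in the target lets us remove this singularity everywhere except at the
origin. The model is the Enneper surface
$w\mapsto(w^5/5-\bar w,\ \frac23\re w^3)$.

\begin{theorem}\label{quintic}
For every $n\ge5$ there is a harmonic polynomial mapping
$\R^n\to\R^{n+1}$, homogeneous of degree five, which is an immersion away
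from the origin.
\end{theorem}

\begin{proof}
Let $d=n-2\ge3$. We first choose a homogeneous quintic mapping
$Y^0:\C\times\R^d\to\R^{d+1}$ and a unit vector $e\in\R^{d+1}$, using $F$
from Lemma~\ref{frame}.

If $d=2s$, let $Y^0=(F,0)$ and let $e$ be the last basis vector. Then
$\langle Y^0,e\rangle=0$. If $d=2s-1$, let $Y^0$ be the restriction of $F$
to $\{\im y_j=0\}$, with $j$ as in (iii), and let $e=(i,0,\dots,0)$. Then
$\langle Y^0,e\rangle=\im(z^4y_1)$. In both cases $\Delta_zY^0=0$, the
derivative $\nabla_yY^0$ is injective away from $0$, and on $S^{n-1}$
\begin{equation}\label{flat}
|\nabla\langle Y^0,e\rangle|\le C|z|^3 .
\end{equation}

Fix $\delta>0$ so small that
$$Y=Y^0+\delta\,|y|^2\re(z^3)\,e$$
still has injective derivative $\nabla_yY$ on $S^{n-1}$. For
$\varepsilon>0$ put
$$Q_\varepsilon(z,y)=\Bigl(\frac{z^5}5-\varepsilon^4|y|^4\bar z,\
Y(z,y)\Bigr)\in\C\times\R^{d+1}=\R^{n+1}.$$
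This mapping is homogeneous of degree five, and $\Delta_zQ_\varepsilon=0$.
By Lemma~\ref{complete} it remains to show that $\nabla Q_\varepsilon$ is
injective on $S^{n-1}$ for some $\varepsilon$.

Suppose not. Then along a sequence $\varepsilon\to0$ there are points
$(z,y)\in S^{n-1}$ and nonzero vectors $(\zeta,\eta)$ in the kernel of
$\nabla Q_\varepsilon(z,y)$. Since $Y$ does not depend on $\varepsilon$
and $\nabla_yY$ is injective, we have $|\eta|\le C|\zeta|$. Normalize so
that $|\zeta|=1$. The first coordinate of $Q_\varepsilon$ gives
\begin{equation}\label{k1}
z^4\zeta=\varepsilon^4\bigl(|y|^4\bar\zeta
+4|y|^2\langle y,\eta\rangle\bar z\bigr).
\end{equation}
The component of $Y$ along $e$ gives, by \eqref{flat},
\begin{equation}\label{k2}
3\delta|y|^2\re(z^2\zeta)=O(|z|^3).
\end{equation}
By \eqref{k1}, $z=O(\varepsilon)$, and hence $|y|\to1$. Along a
subsequence $z/\varepsilon\to w$ and $\zeta\to\zeta_0$, with
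$|\zeta_0|=1$. In the limit \eqref{k1} becomes $w^4\zeta_0=\bar\zeta_0$,
so that $w^2\zeta_0=\pm1$. But \eqref{k2}, divided by $\varepsilon^2$,
gives $\re(w^2\zeta_0)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
(a) Since $\nabla u$ is locally bounded, \eqref{P0} gives
$|\Delta u|\le C|\nabla u|$ locally. Apply Lemma~\ref{expansion} at any
point of $D$. By Lemmas~\ref{isolated} and \ref{main} the degree $k$
equals one. So $\nabla u$ has rank three at that point.

(b) By compactness of the sphere, a homogeneous polynomial mapping which
is an immersion away from $0$ has bounded distortion. If its degree is at
least two, then $0$ is a branch point. We may always add zero coordinates.
So it suffices to give harmonic examples for $(2,2)$, for $(3,5)$, and for
$(n,n+1)$ with $n\ge4$.

For $(2,2)$ take $z^2$. For $(3,5)$ take the Veronese mapping
$x\mapsto xx^T-\frac13|x|^2I$ into the five-dimensional space of traceless
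symmetric $3\times3$ matrices. For $n\ge5$ use Theorem~\ref{quintic}.

For $(4,5)$ we use the cone over one of Cartan's isoparametric
hypersurfaces \cite{Ca}. For a quaternion $q$ let $O(q)$ be the matrix of
$v\mapsto qv\bar q$ on the imaginary quaternions, and put
$$h(q)=O(q)\,A\,O(q)^T,\qquad A=\operatorname{diag}(1,0,-1).$$
This is a homogeneous quartic mapping of $\R^4$ into the same space of
matrices. As $h(qq')=O(q)h(q')O(q)^T$, it is enough to compute at $q=1$.
Let $L_1,L_2,L_3$ be the standard infinitesimal rotations of $\R^3$. The
first derivatives of $h$ at $1$ are $4A$ and $2[L_i,A]$, and they are
linearly independent. The spherical Laplacian of $h$ at $1$ is
$4\sum_i[L_i,[L_i,A]]=-24A$. Since $24=4(4+2)$, the mapping $h$ is
harmonic.
\end{proof}

\section{Estimates at the boundary -- The proof of Theorem B}

\subsection{The normal part of the mapping}
In \cite{Ka} the gradient of $u$ is controlled by the gradient of the
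distance from $u$ to the boundary of the target. In higher codimension we
replace this distance by a vector, as is done in the boundary theory of
minimal surfaces.

Fix $p\in S^{n-1}$. Let $\mu$ be a M\"obius transformation of $\R^n_+$
onto $B^n$ with $\mu(0)=p$. Let $\Phi$ be a $C^2$ diffeomorphism of a
neighborhood of $u(p)$ onto a neighborhood of $0\in\R^m$, with
$\Phi(u(p))=0$, under which $\Gamma$ corresponds to
$\R^{n-1}\times\{0\}$. On a small closed half-ball put
$$v=\Phi\circ u\circ\mu=(T,N),\qquad T\in\R^{n-1},\quad N\in\R^{m-n+1}.$$
Then $v(0)=0$, and $N=0$ for $x_n=0$. Since $\mu$ is conformal,
$$\Delta(u\circ\mu)=|\nabla\mu|^2(\Delta u)\circ\mu
+((\nabla u)\circ\mu)\,\Delta\mu .$$
Hence $v$ satisfies \eqref{bd}, and it satisfies \eqref{P} or \eqref{P0}
whenever $u$ does, with new constants. At each point $\nabla T$
annihilates some unit vector, so $l(\nabla v)\le|\nabla N|$. Thus
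\begin{equation}\label{normal}
|\nabla N|\le|\nabla v|\le H|\nabla N| .
\end{equation}

\begin{proof}[Proof of Theorem~B(a)]
It is enough to bound $\nabla N$ near $0$. We follow the method of
\cite{He} and \cite{Ka}. By \eqref{normal} there is $A\ge1$ with
$$|\Delta N|\le A(|\nabla N|^2+1).$$
This inequality persists when $N(x)$ is replaced by $N(Rx)$ with $R\le1$.
By continuity we may therefore assume that it holds in $B_1^+$ and that
$|N|\le1/(2A)$ on $\overline{B_1^+}$. Then $\Delta|N|^2\ge|\nabla N|^2-1$.

For a unit vector $e$ let $w=\langle e,N\rangle+A|N|^2$. We have
$\Delta w\ge-2A$ and $w\le1$, and $w=0$ for $x_n=0$. Given $\xi$ with
$\xi_n=0$ and $|\xi|\le1/2$, consider
$$\beta(x)=4A\bigl(|x-\xi|^2+(n+1)x_n(1-x_n)\bigr).$$
It satisfies $\Delta\beta=-8A$, and $\beta\ge w$ on $\partial B_1^+$. So
$w\le\beta$ in $B_1^+$. Take for $\xi$ the projection of $x$ and vary $e$.
This gives
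$$|N(x)|\le Lx_n\quad\text{in }B_{1/2}^+,\qquad L=4A(n+1).$$

Let $x\in B^+_{1/4}$ and $\delta=x_n$. Put
$g(\xi)=\delta^{-1}N(x+\delta\xi/2)$ for $|\xi|\le1$. Then $|g|\le2L$ and
$|\Delta g|\le A\delta(|\nabla g|^2+1)$. We use the standard estimate
\begin{equation}\label{grad}
|\nabla g(\xi)|\le c_0\Bigl(\rho^{-1}\sup_{B(\xi,\rho)}|g|
+\rho\sup_{B(\xi,\rho)}|\Delta g|\Bigr),\qquad c_0=c_0(n);
\end{equation}
see \cite[Section 3.4]{GT}. Let $\Lambda$ be the maximum of
$(1-|\xi|)|\nabla g(\xi)|$, attained at $\xi_1$, and let
$G=|\nabla g(\xi_1)|\ge\Lambda$. Suppose that $\Lambda>8c_0L+1$. Then
$\rho=4c_0L/G$ is less than $(1-|\xi_1|)/2$, so $|\nabla g|\le2G$ on
$B(\xi_1,\rho)$. Now \eqref{grad} gives
$$G\le\tfrac12G+20c_0^2LA\delta\,G,$$
which is false for $\delta<(40c_0^2LA)^{-1}$. For such $\delta$ we
conclude that $|\nabla N(x)|=2|\nabla g(0)|\le16c_0L+2$. Hence $\nabla u$
is bounded near every point of $S^{n-1}$, and so in $B^n$.
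\end{proof}

\subsection{Absence of boundary branch points}
For $m=n+1$ the normal part $N$ is a vector, and Hopf's boundary lemma
does not apply to it. We show that its leading term is nevertheless
scalar, and then determine that term by a topological argument.

\begin{proof}[Proof of Theorem~B(b)]
By part (a), $\nabla v$ is bounded in a half-ball $B_R^+$. So \eqref{P0}
and \eqref{normal} give $|\Delta v|\le C|\nabla N|$ there. Since
$u(B^n)\cap\Gamma=\emptyset$, the mapping $N$ has no zeros in $B_R^+$.

Extend $N$ to the whole ball as an odd function of $x_n$. By the
reflection principle its distributional Laplacian is the odd extension of
the bounded function $\Delta N$. Therefore $N$ belongs to
$W^{2,p}_{\rm loc}$ for all finite exponents, it is $C^1$, and
$|\Delta N|\le C|\nabla N|$. Let $h$ and $k$ be given by
Lemma~\ref{expansion} for $N$. The polynomial $h$ is odd in $x_n$.

Put $v_r(x)=r^{-k}v(rx)$. By \eqref{exp} and \eqref{normal},
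$|\nabla v_r|\le C|x|^{k-1}$ and $|\Delta v_r|\le Cr|x|^{k-1}$. Along a
sequence $r\to0$ the mappings $v_r$ converge, locally uniformly in
$\overline{\R^n_+}$ and in $C^1_{\rm loc}(\R^n_+)$, to a harmonic mapping
$U=(T_0,h)$. It satisfies \eqref{bd}, and
\begin{equation}\label{U}
H^{-1}|\nabla h|\le l(\nabla U)\le|\nabla U|\le H|\nabla h|
\quad\text{in }\R^n_+ .
\end{equation}
We do not know that $T_0$ is homogeneous, and we shall not need this.
Write $S_+=S^{n-1}\cap\R^n_+$.

\smallskip
\emph{Step 1. The values of $h$ lie on a line.}
Only the case $m=n+1$ needs proof. We regard $N$ and $h$ as complex
valued. Let $V$ be a component of $\{x\in S_+:h(x)\ne0\}$. On a closed
curve in $V$, the winding number of $h$ equals that of $N(r\,\cdot)$ for
small $r$. The latter is zero, because $N\ne0$ on the simply connected set
$B_R^+$. Hence $h=|h|e^{i\theta}$ with a smooth real function $\theta$ on
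$V$. In this step all derivatives are taken on the sphere. As $h$ is a
spherical harmonic,
$$\operatorname{div}(|h|^2\nabla\theta)
=\im(\bar h\,\Delta_{S^{n-1}}h)=0 .$$
Let $\chi\ge0$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on
$[2,\infty)$. Since $h=0$ on $\partial V$, the function
$\chi(|h|/\varepsilon)\arctan\theta$ has compact support in $V$. Use it as
a test function. Because $|h||\nabla\theta|\le|\nabla h|$, we obtain
$$\int_V\chi\Bigl(\frac{|h|}\varepsilon\Bigr)
\frac{|h|^2|\nabla\theta|^2}{1+\theta^2}
\le C\int_{\{\varepsilon<|h|<2\varepsilon\}}|\nabla h|^2 .$$
The right side tends to zero with $\varepsilon$. So $\theta$ is constant
on $V$. The homogeneous polynomial $\im(e^{-i\theta}h)$ vanishes on $V$,
and hence everywhere.

After a rotation of the last two coordinates, $h$ is real. From now on we
regard $U$ as a mapping into $\R^n$ with last coordinate $h$.

\smallskip
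\emph{Step 2. The gradient of $h$ has no zeros in $\R^n\setminus\{0\}$.}
By \eqref{U}, the zeros of $\nabla h$ in $\R^n_+$ are the branch points of
$U$. They form a cone, and by Lemma~\ref{isolated} they are isolated. So
there are none, and the Jacobian of $U$ has one sign in $\R^n_+$.

Extend $T_0$ as an even function of $x_n$. Then $U=(T_0,h)$ is locally
Lipschitz in $\R^n$, it satisfies \eqref{U} almost everywhere, and its
Jacobian has the same sign in both half-spaces. Up to a reflection, $U$ is
thus a nonconstant quasiregular mapping. By Reshetnyak's theorem
\cite[Theorem I.4.1]{Ri} the preimage of each point is discrete. If
$\nabla h$ vanished at some $x_1\ne0$, it would vanish on the line
$\R x_1$. By \eqref{U}, $U$ would be constant on that line, which is
impossible.

\smallskip
\emph{Step 3. The degree $k$ equals one.}
On the equator $\partial S_+$ we have $h=0$, so $\partial_nh\ne0$ there by
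Step~2. The equator is connected because $n\ge3$. Replacing $N$ by $-N$ if
necessary, we may assume that $\partial_nh>0$ on it. Then one component
$V$ of $\{x\in S_+:h(x)>0\}$ contains all points of $S_+$ close to the
equator. Let $\Omega$ be the open cone over $V$. We have
$U(\Omega)\subset\R^n_+$ and $l(\nabla U)\ge c|x|^{k-1}$.

Let $\gamma$ be a partial lift to $\Omega$ of a segment in $\R^n_+$. Then
$|\gamma|^{k-1}|\gamma'|$ is bounded, so $\gamma$ is bounded. Also
$h(\gamma)$ is bounded below by a positive constant, while $h=0$ on
$\partial\Omega$. Hence $\gamma$ stays in a compact subset of $\Omega$. By
Lemma~\ref{lift}, $U$ is a diffeomorphism of $\Omega$ onto $\R^n_+$.
Consequently $V$ is contractible.

Suppose there is a point $x_1\in S_+\setminus V$. For small $\varepsilon$
the sphere $S_+\cap\{x_n=\varepsilon\}$ lies in $V$, and it cannot be
contracted in $S_+\setminus\{x_1\}$. This is a contradiction. So $h>0$ on
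$S_+$, and $\int_{S^{n-1}}h\,x_n>0$. Spherical harmonics of different
degrees are orthogonal, and therefore $k=1$.

\smallskip
\emph{Step 4. The lower Lipschitz bound.}
Write $N=(N_1,N_2)$, with $N_2=0$ if $m=n$. We have shown that
$\partial_nN_1(0)>0$ and $\nabla N_2(0)=0$. Put $f=(T,N_1)$. Then
$$l(\nabla f)\ge l(\nabla v)-|\nabla N_2|
\ge H^{-1}|\nabla N|-|\nabla N_2| .$$
Since $\nabla N$ is continuous, we can decrease $R$ so that in $B_R^+$
$$N_1>0,\qquad 0<c\le l(\nabla f)\le|\nabla f|\le C .$$
Let $W=B^+_{cR/8}$ and $r=cR/(8C)$. Then $f(B_r^+)\subset W$. Fix
$x_0\in B_r^+$. A partial lift from $x_0$ of a segment in $W$ has length
at most $R/4$. Along it $N_1$ is bounded below by a positive constant. So
it stays in a compact subset of $B_R^+$.

Lemma~\ref{lift} gives $g:W\to B_R^+$ with $g\circ f=\mathrm{id}$ on
$B_r^+$. We have $|\nabla g|\le1/c$, and $W$ is convex. Hence
$$c|x-x'|\le|f(x)-f(x')|\le|v(x)-v(x')|$$
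for $x,x'\in B_r^+$, and by continuity on the closure. Since $\Phi$ and
$\mu$ are locally bi-Lipschitz, $u$ is bi-Lipschitz near $p$.
\end{proof}

\section{Applications -- The proof of Theorem C}

\subsection{Bi-Lipschitz continuity}

\begin{corollary}\label{alldim}
Let $n\ge3$ and $m\in\{n,n+1\}$. Let $u:\overline{B^n}\to\R^m$ be
continuous and injective, and let $u(S^{n-1})$ be a $C^2$ submanifold.
Suppose that $u$ is a quasiconformal $C^2$ solution of \eqref{P0} in
$B^n$. Then $u$ has finitely many branch points, and it is bi-Lipschitz on
every compact set $K\subset\overline{B^n}$ which contains none of them.
\end{corollary}

\begin{proof}
By injectivity, $u(B^n)$ does not meet $\Gamma=u(S^{n-1})$. So both parts
of Theorem~B apply. In particular $u$ is Lipschitz, and it has no branch
points near $S^{n-1}$. By Lemma~\ref{isolated} there are only finitely
many in $B^n$.

Suppose that $x_j\ne x_j'$ in $K$ satisfy
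$|u(x_j)-u(x_j')|/|x_j-x_j'|\to0$. Since $u$ is injective, along a
subsequence both sequences tend to the same point $x\in K$. But $u$ is
bi-Lipschitz near $x$, by Theorem~B(b) if $|x|=1$, and because $u$ is an
immersion at $x$ otherwise. This is a contradiction.
\end{proof}

A quasiconformal mapping of $B^n$ onto a bounded domain with $C^2$
boundary extends to a homeomorphism of the closures
\cite[Section 17]{Va}. So the corollary covers all the mappings in the
question of \cite{Ka}.

\begin{proof}[Proof of Theorem~C]
By Theorem~A(a), $u$ has no branch points. Apply Corollary~\ref{alldim}
with $K=\overline{B^3}$.
\end{proof}

Some restriction on the codimension is necessary in Theorem~C.

\begin{proposition}\label{six}
There is a quasiconformal harmonic embedding $\overline{B^3}\to\R^6$, with
real analytic boundary surface, which is not bi-Lipschitz.
\end{proposition}

\begin{proof}
Let the coordinates of $h:\R^3\to\R^7$ form a basis of the homogeneous
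harmonic cubics, orthonormal on $S^2$. Then $|h(x)|=c|x|^3$. A zonal
harmonic of degree three attains its maximum on $S^2$ only at its pole.
These two facts show that $h$ is injective.

The harmonic cubics $x_j(|x|^2-5x_3^2)$, $j=1,2$, and
$x_3(3|x|^2-5x_3^2)$ have independent gradients at $(0,0,1)$. By rotation
and homogeneity, $h$ is an immersion away from $0$.

The vectors $h(x)-h(x')$ and $\nabla h(x)\xi$ form a set which is
invariant under multiplication by real numbers. It is the union of two
smooth images of $\R^6$, so it has measure zero in $\R^7$. Project along a
vector outside this set. The result is an injective homogeneous harmonic
cubic mapping into $\R^6$ which is an immersion away from $0$. It has
bounded distortion, and its derivative vanishes at $0$.
\end{proof}

\subsection{An open problem}
Theorem~C holds in $\R^4$ and fails in $\R^6$. We do not know whether it
holds in $\R^5$. The Veronese mapping used for Theorem~A is two-to-one, so
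it does not decide this case.

\begin{thebibliography}{99}

\bibitem{Al} F. J. Almgren, Jr., \emph{Some interior regularity theorems
for minimal surfaces and an extension of Bernstein's theorem}, Ann. of
Math. (2) \textbf{84} (1966), 277--292.

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for
solutions of elliptic partial differential equations or inequalities of
second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{AM} K. Astala and V. Manojlovi\'c, \emph{On Pavlovi\'c's theorem
in space}, Potential Anal. \textbf{43} (2015); arXiv:1410.7575.

\bibitem{BM} V. Bo\v zin and M. Mateljevi\'c, \emph{Bounds for Jacobian of
harmonic injective mappings in $n$-dimensional space}, Filomat
\textbf{29} (2015); arXiv:1502.00457.

\bibitem{Ca} \'E. Cartan, \emph{Sur des familles remarquables
d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math.
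Z. \textbf{45} (1939), 335--367.

\bibitem{GMT} J. A. G\'alvez, P. Mira and M. P. Tassi, \emph{Analytic
saddle spheres in $\mathbb S^3$ are equatorial}, arXiv:2303.17445.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GK} A. Gjokaj and D. Kalaj, \emph{Lipschitz regularity of
harmonic quasiconformal maps between Lyapunov domains in $\mathbb R^n$},
arXiv:2602.05436.

\bibitem{HNY} Q. Han, N. Nadirashvili and Y. Yuan, \emph{Linearity of
homogeneous order-one solutions to elliptic equations in dimension three},
Comm. Pure Appl. Math. \textbf{56} (2003), 425--432.

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of
solutions of non-parabolic partial differential equations. III}, Amer. J.
Math. \textbf{77} (1955), 453--474.

\bibitem{He} E. Heinz, \emph{On certain nonlinear elliptic differential
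equations and univalent mappings}, J. Analyse Math. \textbf{5} (1956/57),
197--272.

\bibitem{Ka} D. Kalaj, \emph{A priori estimate of gradient of a solution
to certain differential inequality and quasiconformal mappings}, arXiv
preprint, 2007; J. Anal. Math. \textbf{119} (2013), 63--88.

\bibitem{Ka3} D. Kalaj, \emph{Quasiconformal harmonic mappings between
$C^{1,\mu}$ Euclidean surfaces}, arXiv:1103.1563.

\bibitem{Ka2} D. Kalaj, \emph{A Lewy-type theorem for pluriharmonic
mappings in $\mathbb C^2$ and bi-Lipschitz quasiconformal harmonic maps},
arXiv:2608.11948v2.

\bibitem{KZ} D. Kalaj and J.-F. Zhu, \emph{A Lewy theorem for harmonic
quasiregular mappings in three-space}, arXiv:2607.04720.

\bibitem{Le} H. Lewy, \emph{On the non-vanishing of the Jacobian in
certain one-to-one mappings}, Bull. Amer. Math. Soc. \textbf{42} (1936),
689--692.

\bibitem{Pa} M. Pavlovi\'c, \emph{Boundary correspondence under harmonic
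quasiconformal homeomorphisms of the unit disk}, Ann. Acad. Sci. Fenn.
Math. \textbf{27} (2002), 365--372.

\bibitem{Ri} S. Rickman, \emph{Quasiregular Mappings}, Springer, 1993.

\bibitem{Va} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional
Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{Ve} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon
Press, 1962.

\bibitem{Wo} J. C. Wood, \emph{Lewy's theorem fails in higher dimensions},
Math. Scand. \textbf{69} (1991), 166.

\end{thebibliography}

\end{document}
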